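\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Cylinders, scales and graphs of groups with infinite cyclic edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, elementary proofs of Button's two criteria for a finite graph
of groups with infinite cyclic edge groups, which decide when the fundamental
group is acylindrically hyperbolic and when it is balanced. For the first we
exhibit an acylindrical action on a tree, so that the theory of WPD elements
is not required. For the second we glue length functions along the Bass-Serre
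tree. This needs neither normal forms nor induction over the splitting, and it
allows the vertex groups to have torsion.
\end{abstract}

\section{Introduction}
An automorphism of a tree which fixes two vertices also fixes the segment
between them. Our purpose is to show that this fact accounts for both of the
main theorems of Button's paper \cite{but}. These concern the fundamental group
$G$ of a finite graph of groups with infinite cyclic edge groups. Theorem 4.2
of that paper determines from the edge inclusions whether $G$ is acylindrically
hyperbolic. Theorem 8.3 determines, for torsion free vertex groups, whether $G$
is balanced in the sense of Wise \cite{wise}, which means that two powers
$x^m,x^n$ of an infinite order element can be conjugate only when $|m|=|n|$.

In \cite{but}, and again in the later account \cite{but2}, acylindrical
hyperbolicity is deduced from a theorem of Minasyan and Osin \cite{mo}. Their
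proof finds a WPD element and then appeals to \cite{osin} Theorem 1.2, which
manufactures an acylindrical action by way of hyperbolically embedded
subgroups. After fixing notation in Section 2, we bypass all of this in
Section 3 by checking directly that the action on the tree of cylinders
satisfies the definition. This tree is due to Guirardel and Levitt \cite{gl},
who used it to obtain acylindrical splittings of relatively hyperbolic and of
commutative transitive groups. The point here is that it yields Button's
criterion for arbitrary vertex groups, with the further conclusion in
Theorem \ref{ac} that the hyperbolic space can be taken to be a tree.

The criterion for being balanced takes up Sections 6 to 8 of \cite{but}.
Amalgams and HNN extensions are first treated using reduced forms, then
conjugacy of powers is analysed by two inductions on the graph, and finally
paths are shortened and a third induction is run. Robbio and Spriano \cite{rs}
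allow torsion and two ended edge groups, again arguing by normal forms and
induction. Free and virtually free vertex groups are studied in \cite{wise} and
\cite{sw}, and a sufficient condition with arbitrary edge groups is given in
\cite{hl}.

Our argument starts from the familiar remark, made in the introduction of
\cite{but}, that a translation length function must vanish on an unbalanced
element. In Section 4 we note a converse: if no triangle inequality is asked
for then every balanced group has such a function which is positive on all
elements of infinite order. We call this a scale. Scales on the vertex groups
that agree on the edge groups extend to $G$, because fixed point sets are
connected. In Section 5 we obtain the criterion, as Theorem \ref{bal}, by
adjusting the scales along a maximal forest of an auxiliary graph. This last
step is the standard switching argument for gain graphs \cite{zas}. The closest
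earlier ideas known to us are in \cite{rs}: the components of our auxiliary
graph play the part of their conjugacy graphs, and their linear
parametrisations serve a similar purpose to scales when the vertex groups are
two ended.

The proofs of the two theorems use no result of \cite{but} or \cite{mo}. Apart
from the basic theory of groups acting on trees, we quote only two standard
facts about hyperbolic spaces, both in Lemma \ref{snor}.

\section{The Bass-Serre tree}
Let $G(\Gamma)$ be a graph of groups with connected underlying graph $\Gamma$,
vertex groups $G_v$ and fundamental group $G$. An oriented edge $e$ runs from
$e^-$ to $e^+$ and has reverse $\bar e$. We write $A_e$ for the image of its
edge group in $G_{e^-}$. On choosing a maximal tree of $\Gamma$ we may regard
the vertex groups as subgroups of $G$, and the identification of $A_e$ with
$A_{\bar e}\leq G_{e^+}$ then takes the form $a\mapsto t_eat_e^{-1}$ for an
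element $t_e=t_{\bar e}^{-1}$ of $G$. When the edge groups are infinite cyclic
we fix a generator of each and name its two images, so that
\[A_e=\langle a_e\rangle\qquad\mbox{and}\qquad
b_e=a_{\bar e}=t_ea_et_e^{-1}.\]

All actions on trees will be without inversions, and the following facts can
be found in \cite{serre} Chapter I. The vertices of the Bass-Serre tree $T$
are the cosets $gG_v$. Each oriented edge of $T$ runs from $gG_{e^-}$ to
$gt_e^{-1}G_{e^+}$ and has stabiliser $gA_eg^{-1}$, for some $g\in G$ and some
$e$. The edges leaving the vertex $G_v$ correspond to the cosets $hA_e$ with
$e^-=v$ and $h\in G_v$.

An element acting on a tree is either elliptic, in which case its fixed points
form a subtree, or hyperbolic, in which case it translates along an axis by
some amount $\tau(x)>0$. Conjugates and non zero powers of $x$ are of the same
type as $x$, and for hyperbolic $x$ we have $\tau(gxg^{-1})=\tau(x)$ and
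$\tau(x^n)=|n|\tau(x)$. Two elliptic elements with no common fixed point have
hyperbolic product, and a group with a bounded orbit fixes a vertex.

\section{Acylindrical hyperbolicity and the tree of cylinders}
An isometric action of $G$ on a metric space is {\bf acylindrical} if for each
$\epsilon>0$ there are $R,N$ such that, whenever $d(x,y)\geq R$, at most $N$
elements of $G$ move both $x$ and $y$ by at most $\epsilon$. An action on a
hyperbolic space is {\bf non elementary} if an orbit has more than two limit
points in the boundary. A group is {\bf acylindrically hyperbolic} if it has an
action on a hyperbolic space with both of these properties \cite{osin}.

Two infinite cyclic subgroups of $G$ are {\bf commensurable} if their
intersection is non trivial, and this is an equivalence relation. An infinite
cyclic subgroup is {\bf $s$-normal} in $G$ if it is commensurable with all of
its conjugates.

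Our first two lemmas are well known: for the first compare \cite{mo} and
\cite{coh}, while the second is a case of \cite{osin} Corollary 1.5. We include
proofs so that the whole argument is on view.

\begin{lem} \label{tree}
Suppose that $G$ is not virtually cyclic and acts on a tree with no fixed
vertex, in such a way that every segment of length $5$ has trivial pointwise
stabiliser. Then the action is acylindrical and non elementary.
\end{lem}
\begin{proof}
For acylindricity it is enough to consider an integer $\epsilon$ and vertices
$x,y$ with $d(x,y)\geq 2\epsilon+5$. Let $I$ be the subsegment of $[x,y]$ of
length 5 which starts at distance $\epsilon$ from $x$, and let $g$ move $x$ and
$y$ by at most $\epsilon$. We have
\[gI\subseteq[gx,gy]\subseteq[gx,x]\cup[x,y]\cup[y,gy]\]
and $gI$ is at distance at least $\epsilon$ from both $gx$ and $gy$, so
$gI\subseteq[x,y]$. As $gI$ starts within $2\epsilon$ of $x$, there are at most
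$2(2\epsilon+1)$ possibilities for the restriction of $g$ to $I$, and this
restriction determines $g$.

Next suppose that every element is elliptic and take $a\neq 1$. Then every
element fixes some point in the fixed subtree of $a$, which has diameter at
most 4. Hence orbits are bounded and $G$ fixes a vertex, contrary to
assumption. So there is a hyperbolic element, with axis $L$ say, and the ends
of all translates of $L$ are limit points. If there were only two of these then
$G$ would preserve $L$ and act faithfully on it, making $G$ virtually cyclic.
\end{proof}

\begin{lem} \label{snor}
A group $G$ with an infinite cyclic $s$-normal subgroup $A=\langle a\rangle$ is
not acylindrically hyperbolic.
\end{lem}
\begin{proof}
Let $G$ act acylindrically on a hyperbolic space with base point $x$, and for
$g\in G$ set $B_g=A\cap gAg^{-1}$. In such an action either $Ax$ is bounded or
$n\mapsto a^nx$ is a quasigeodesic (\cite{bow} Lemma 2.2). If $Ax$ has diameter
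at most $\epsilon$ then the infinite group $B_g$ moves both $x$ and $gx$ by at
most $\epsilon$. Thus $d(x,gx)<R$ for all $g$ and there are no limit points.

Otherwise $Ax$ and $gAx$ are at finite Hausdorff distance from $B_gx$ and
$B_ggx$ respectively, and hence from each other. They are quasigeodesics with
the same constants, so stability of quasigeodesics (\cite{bh} III.H.1.7) bounds
this distance independently of $g$. Thus $Gx$ lies in a bounded neighbourhood
of $Ax$ and has just two limit points.
\end{proof}

\begin{defn} (\cite{gl})
Let $G$ act on a tree $T$ with infinite cyclic edge stabilisers, and call two
edges equivalent if their stabilisers are commensurable. A {\bf cylinder} is
the union of the closed edges in an equivalence class.
\end{defn}
A non trivial element which fixes two edges fixes every edge between them, so
cylinders are subtrees. They are permuted by $G$, and a cylinder is
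$G$-invariant exactly when the stabilisers of its edges are $s$-normal in $G$.

\begin{prop} \label{cyl}
Suppose that $G$ acts on a tree $T$ with infinite cyclic edge stabilisers and
that no vertex or cylinder is $G$-invariant. Then $G$ has a non elementary
acylindrical action on a tree.
\end{prop}
\begin{proof}
Form the bipartite graph $T_c$ whose vertices are the vertices of $T$ and the
cylinders of $T$, with each cylinder joined to the vertices it contains. It is
connected because $T$ is. If $p_0,Y_1,p_1,\ldots,Y_n,p_n=p_0$ were an embedded
circuit in $T_c$ then the segments $[p_{i-1},p_i]\subseteq Y_i$ would make up a
closed path in $T$, and this would have no backtracking because distinct
cylinders share no edge. Hence $T_c$ is a tree.

By hypothesis $G$ fixes no vertex of $T_c$. Also $G$ is not virtually cyclic,
or else there would be only one cylinder. Finally, a segment of length 5 in
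$T_c$ contains a subsegment $p,Y,q,Y',r$ where $Y,Y'$ are distinct cylinders.
An element fixing $p,q$ and $r$ fixes an edge of $Y$ and an edge of $Y'$, so it
is trivial. Thus Lemma \ref{tree} applies to $T_c$.
\end{proof}

We say that $G(\Gamma)$ is {\bf reduced} if $A_e\neq G_{e^-}$ for each oriented
edge $e$ other than a loop. We can now prove \cite{but} Theorem 4.2, where
condition (ii) below is written as $I_{G_v}(g_v)=G_v$.

\begin{thm} \label{ac}
Let $G(\Gamma)$ be a finite reduced graph of groups with at least one edge,
infinite cyclic edge groups and arbitrary vertex groups. Consider the following
conditions:\\
(i) For each vertex $v$, the subgroups $A_e$ with $e^-=v$ intersect in a non
trivial subgroup $\langle g_v\rangle$.\\
(ii) Each $\langle g_v\rangle$ is $s$-normal in $G_v$.\\
If both hold then each $\langle g_v\rangle$ is $s$-normal in $G$ and $G$ is not
acylindrically hyperbolic. Otherwise $G$ is acylindrically hyperbolic, and in
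fact has a non elementary acylindrical action on a tree.
\end{thm}
\begin{proof}
The edges of $T$ at the vertex $G_v$ have stabilisers $hA_eh^{-1}$, for
$h\in G_v$ and the finitely many $e$ with $e^-=v$. Conditions (i) and (ii) say
precisely that, for each $v$, these subgroups are all commensurable. As $T$ is
connected, the conditions therefore hold if and only if $T$ is a single
cylinder. In that case each $A_e$ is $s$-normal in $G$, hence so is each
$\langle g_v\rangle$, and we apply Lemma \ref{snor}.

Otherwise all vertices and cylinders are proper subtrees, so by Proposition
\ref{cyl} it suffices to see that no proper subtree is $G$-invariant. The
distance from a vertex to such a subtree would attain a positive maximum, since
$\Gamma$ is finite, and a vertex attaining it would have valence 1. But the
valence of $gG_v$ is $\sum_{e^-=v}[G_v:A_e]$, to which a loop contributes two
terms and any other edge at least 2.
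\end{proof}

This has the following consequence, which is \cite{but} Theorem 4.3. We deduce
it by the modular homomorphism argument used in \cite{but2}, the idea of which
Button credits to Kropholler.

\begin{co}
Let $G$ be a finitely generated group acting on a tree with infinite cyclic
edge stabilisers and no fixed vertex. Then $G$ is acylindrically hyperbolic, or
surjects to $\Z$, or has an infinite cyclic normal subgroup.
\end{co}
\begin{proof}
By Proposition \ref{cyl} we may assume that some edge stabiliser
$\langle a\rangle$ is $s$-normal. For $g\in G$ take $m,n\neq 0$ with
$ga^mg^{-1}=a^n$. Then $g\mapsto|n/m|$ is a well defined homomorphism to the
multiplicative group of positive rationals, which is free abelian. If it is non
trivial then $G$ surjects to $\Z$. If it is trivial then the generators
$g_1,\ldots,g_k$ of $G$ satisfy relations $g_ia^{m_i}g_i^{-1}=a^{\pm m_i}$ with
$m_i\neq 0$, so $\langle a^{m_1\cdots m_k}\rangle$ is normal.
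\end{proof}
As in \cite{but}, such a group is therefore not simple, because acylindrically
hyperbolic groups are SQ-universal (\cite{dgo}, \cite{osin}).

\section{Scales on balanced groups}
The rest of the paper is independent of Section 3, and from now on all
exponents are non zero. We put two infinite order elements of a group $H$ in
the same {\bf power class} if a power of one is conjugate in $H$ to a power of
the other. This is an equivalence relation.

\begin{defn}
A {\bf scale} on $H$ is a function $\ell$ from the infinite order elements of
$H$ to the positive reals which satisfies $\ell(hxh^{-1})=\ell(x)$ and
$\ell(x^n)=|n|\ell(x)$ for all $h\in H$ and $n\neq 0$.
\end{defn}
Each of these equations involves only one power class. Hence we may multiply a
scale by a separate positive constant on each class and it will remain a scale.

\begin{lem} \label{scale}
A group $H$ is balanced if and only if it has a scale.
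\end{lem}
\begin{proof}
If $\ell$ is a scale and $x^m$ is conjugate to $x^n$ then
$|m|\ell(x)=|n|\ell(x)$, so $|m|=|n|$. Conversely let $H$ be balanced and pick
an element $z$ in each power class. When $x^r$ is conjugate to $z^s$ we put
$\ell(x)=|s/r|$. If $x^{r'}$ is also conjugate to $z^{s'}$ then $z^{sr'}$ and
$z^{s'r}$ are both conjugate to $x^{rr'}$, so $|sr'|=|s'r|$ and $\ell$ is well
defined. It is constant on conjugacy classes, and $\ell(x^n)=|n|\ell(x)$
because $(x^n)^r$ is conjugate to $z^{sn}$.
\end{proof}

\begin{prop} \label{glue}
The fundamental group $G$ of an arbitrary graph of groups is balanced if and
only if there are scales $\ell_v$ on the vertex groups such that
\begin{equation} \label{match}
\ell_{e^-}(a)=\ell_{e^+}(t_eat_e^{-1})
\end{equation}
for every edge $e$ and every $a\in A_e$ of infinite order.
\end{prop}
\begin{proof}
If $G$ is balanced then we restrict a scale on $G$ to the vertex groups.
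Conversely suppose that the $\ell_v$ are given, and let $x\in G$ have infinite
order. If $x$ is hyperbolic on $T$ we put $\ell(x)=\tau(x)$, and if $x$ fixes
the vertex $gG_v$ we put
\[\ell(x)=\ell_v(g^{-1}xg).\]
This does not depend on the coset representative $g$, because $\ell_v$ is
invariant under conjugation in $G_v$. If $x$ fixes an edge from $gG_{e^-}$ to
$gt_e^{-1}G_{e^+}$, with stabiliser $gA_eg^{-1}$, then its two ends give the
same value by (\ref{match}) with $a=g^{-1}xg$. As the fixed set of $x$ is
connected, all fixed vertices give the same value.

Both properties of a scale hold for hyperbolic $x$. For $x$ fixing $gG_v$ they
follow on evaluating $\ell(hxh^{-1})$ at $hgG_v$ and $\ell(x^n)$ at $gG_v$. So
$G$ is balanced by Lemma \ref{scale}.
\end{proof}

\section{Graphs of balanced groups with infinite cyclic edge groups}
We now suppose that the vertex groups are balanced, as they must be if $G$ is,
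and that the edge groups are infinite cyclic. Then (\ref{match}) amounts to the
single equation $\ell_{e^-}(a_e)=\ell_{e^+}(b_e)$ for each edge, and it only
remains to decide when these equations can be solved. The following spells out
\cite{but} Definitions 7.1 and 8.1 in our notation.

\begin{defn}
Let $e_1,\ldots,e_n$ be a non empty closed edge path in $\Gamma$ which is
reduced, so that $e_{k+1}\neq\bar e_k$ for $k<n$, and set $e_{n+1}=e_1$. It is
a {\bf complete conjugacy path} if for $1\leq k\leq n$ there are non zero
integers $r_k,s_k$ such that $b_{e_k}^{r_k}$ is conjugate to
$a_{e_{k+1}}^{s_k}$ in the vertex group $G_{e_k^+}$. It is {\bf level} if
moreover $|r_1\cdots r_n|=|s_1\cdots s_n|$.
\end{defn}
For any scale $\ell$ on $G_{e_k^+}$ we have
\begin{equation} \label{ratio}
|s_k/r_k|=\ell(b_{e_k})/\ell(a_{e_{k+1}}),
\end{equation}
so being level does not depend on the choice of exponents. Our last result is
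\cite{but} Theorem 8.3, without the assumption that the vertex groups are
torsion free and with a bound on the number of paths.

\begin{thm} \label{bal}
Let $G(\Gamma)$ be a finite graph of balanced groups with infinite cyclic edge
groups, having $V$ vertices and $E$ unoriented edges. Then $G$ is balanced if
and only if every complete conjugacy path is level. Moreover it is enough to
test a list of at most $E-V+1$ complete conjugacy paths, none of which crosses
an unoriented edge twice.
\end{thm}
\begin{proof}
On going once round a complete conjugacy path we conjugate
$a_{e_1}^{r_1\cdots r_n}$ to $a_{e_2}^{s_1r_2\cdots r_n}$ and so on, finishing
at $a_{e_1}^{s_1\cdots s_n}$. Thus if $G$ is balanced then every such path is
level.

For the converse we split the vertices of $\Gamma$ according to power classes.
That is, we let $\Lambda$ be the graph with the same edges as $\Gamma$, in
which the initial vertex of $e$ is the pair consisting of $e^-$ and the power
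class of $a_e$ in $G_{e^-}$. The complete conjugacy paths are exactly the non
empty reduced closed paths in $\Lambda$. The edges of a maximal tree of
$\Gamma$ contain no circuit of $\Lambda$, so they extend to a maximal forest
$F$ of $\Lambda$. At most $E-V+1$ unoriented edges lie outside $F$, and each
forms an embedded circuit of $\Lambda$ together with a path in $F$. We take
these circuits as our list and suppose that they are all level.

By Lemma \ref{scale} we can choose scales $\ell_v$ on the vertex groups. Set
\[w(e)=\ell_{e^+}(b_e)/\ell_{e^-}(a_e),\]
so that $w(\bar e)=1/w(e)$. We are free to rescale independently at each vertex
of $\Lambda$, so by working outwards from a root in each component of $F$ we
can arrange that $w=1$ on $F$. By (\ref{ratio}), the product of $w$ round a
complete conjugacy path is $|s_1\cdots s_n|/|r_1\cdots r_n|$. This equals 1 for
the circuits on our list, hence $w=1$ on the edges outside $F$ as well. Thus
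(\ref{match}) holds and $G$ is balanced by Proposition \ref{glue}.
\end{proof}

\noindent{\bf Example}\\
Take one vertex group $\Z^2$ with basis $x,y$ and attach a loop with relation
$tx^2t^{-1}=y^3$. As $x$ and $y$ lie in different power classes of $\Z^2$, the
graph $\Lambda$ is a segment and the group is balanced, with $\ell(x)=3$ and
$\ell(y)=2$. A second loop with relation $uy^mu^{-1}=x^n$ closes $\Lambda$ into
a circuit, and the resulting group is balanced exactly when $2|m|=3|n|$.

\end{document}
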